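# Equations of Motion and Quark Distributions: Optimal Bounds off the Mass Shell

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the relations which the free equation of motion imposes on the transverse momentum dependent quark distributions hold off shell up to explicit errors. For any positive, Lorentz covariant correlator these errors are controlled by one non-negative function, the defect, which is fixed by the unpolarized distributions $f_1$ and $f^\perp$. For the nucleon we find the exact joint range of the violations of the three T-even twist-2 relations, at given $f_1$ and given maximal defect. Two violations may be as large as the square root of the defect. The third is at most linear in it, and so is the violation of a known quadratic relation. This yields a formula for transversity with a second order error. We also treat hadrons of any spin, the function $g_2$ and fragmentation.

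PACS Numbers: 13.60.Hb, 13.88.+e, 12.39.Ki

## 1. Introduction

The quark structure of the nucleon is described by eight transverse momentum dependent (TMD) distributions at twist 2 and by sixteen at twist 3 (Mulders and Tangerman, 1996; Goeke *et al.*, 2005). Several are poorly known, and approximate relations among them are widely used (Wandzura and Wilczek, 1977; Bastami *et al.*, 2019). They all derive from the correlator

$$
\Phi_{ij}(k;P,S)=\int\frac{d^4z}{(2\pi)^4}\,e^{ikz}\,\langle P,S|\bar\psi_j(0)\psi_i(z)|P,S\rangle . \tag{1}
$$

Di Salvo (2008) applied the Politzer (1980) theorem on the equations of motion (EOM) to the gauge invariant version of (1). He argued that its lowest order term, which has no gauge link, obeys the free Dirac equation. From this he inferred approximate relations among the distributions and a method for determining transversity.

The free equation has since been solved covariantly by D'Alesio, Leader and Murgia (2010) (DLM), who extended the work of Ellis *et al.* (1983), and for massive quarks by Aslan *et al.* (2022a). Related results are due to Efremov *et al.* (2009), Bastami *et al.* (2021) and Aslan *et al.* (2022b). Let $M$ be the hadron mass, $x=k^+/P^+$ and $y=|\mathbf k_T|/M$. For massless quarks the solution gives

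$$
2xg_1=(x^2-y^2)g_{1T},\qquad h_1=-\frac x2h_{1L}^\perp=-\frac{x^2}{2}h_{1T}^\perp,\qquad f_{1T}^\perp=h_1^\perp=0 . \tag{2}
$$

A bound quark is not free, so one needs the error in eqs. (2). Corrections to relations of this kind have been computed in particular models (Avakian *et al.*, 2010; Lorcé *et al.*, 2015) or extracted from data (Accardi *et al.*, 2009; Portela and Vladimirov, 2026). The general positivity bounds (Bacchetta *et al.*, 2000) do not tighten as the quark approaches the mass shell, while the stronger bounds of DLM assume it to be exactly on shell. We know of no general bound which connects the two situations.

Here we derive such a bound and prove that it is optimal. We drop the free equation altogether and keep only positivity and covariance. This is the class of general covariant quark models (see Aslan *et al.*, 2026) with a positive correlator. The interaction may have any strength, and no expansion in a coupling or in $1/Q$ is made. We borrow the density matrix formulation of Bacchetta *et al.* (2000) and the idea that relations among TMD functions express a rotational symmetry (Lorcé and Pasquini, 2011).

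Section 2 defines the defect. In sect. 3 we state the main result and draw its consequences for transversity. Sections 4 and 5 deal with twist 3 and with fragmentation, and sect. 6 is a summary. The longer proofs are in the appendices.

## 2. Covariant Correlator

### 2.1 Hypotheses and Notations

We work in the hadron rest frame, with $\mathbf k_T$ along axis 1 and $x,y>0$. Except in subsect. 3.3 and Appendix C, the hadron has spin 1/2. We define an $8\times8$ matrix $\rho(k)$, acting on the Dirac index and on the hadron spin, by

$$
\mathrm{Tr}(\Phi\Gamma)=\sqrt2\,\mathrm{Tr}\left[\rho\;\gamma^0\Gamma\otimes(1-\mathbf S\cdot\boldsymbol\tau)\right],\qquad
\langle O\rangle\equiv\int dk^-\,\mathrm{Tr}(\rho\, O). \tag{3}
$$

The $\tau_i$ are minus the transposed Pauli matrices of the hadron spin. They obey the Pauli algebra, and the rotations of $\rho$ are generated by $(\boldsymbol\Sigma+\boldsymbol\tau)/2$, where $\boldsymbol\Sigma$ is the Dirac spin matrix. We make two assumptions.

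**(P) Positivity.** For $k^0+|\mathbf k|>0$, $\rho$ is a positive semidefinite matrix-valued measure. Its trace is finite on each slab $0<x_1\le x\le x_2$, and its integral over $k^-$ is an ordinary function.

**(C) Covariance.** $\rho$ is covariant under rotations and reflections. Equivalently, parity is conserved and $\Phi$ depends on no vector other than $k$, $P$ and $S$.

Positivity is what one obtains by inserting a complete set of positive norm states between the fields in (1). Pointwise statements below hold for almost all $(x,y)$, and in particular wherever the distributions are continuous.

We set $\Phi^{[\Gamma]}=\frac12\int dk^-\mathrm{Tr}(\Phi\Gamma)$ and $h_\pm=h_1\pm\frac12y^2h_{1T}^\perp$. The twist-2 functions are given by

$$
\begin{aligned}
\Phi^{[\gamma^+]}&=f_1-yS_2f_{1T}^\perp, &\Phi^{[\gamma^+\gamma^1\gamma_5]}&=S_1h_++yS_3h_{1L}^\perp,\\
\Phi^{[\gamma^+\gamma_5]}&=S_3g_1+yS_1g_{1T},\qquad &\Phi^{[\gamma^+\gamma^2\gamma_5]}&=S_2h_--yh_1^\perp .
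\end{aligned} \tag{4}
$$

For twist 3 we follow Aslan *et al.* (2022a), and for the twist-4 function $f_4$ we follow Lorcé *et al.* (2015).

The Dirac algebra splits into two commuting Pauli algebras,

$$
\eta_1=\gamma^0\gamma^1,\quad \eta_2=i\eta_1\eta_3,\quad \eta_3=\gamma^0\gamma^3;\qquad
\xi_1=-i\gamma^2,\quad \xi_2=\gamma^2\gamma_5,\quad \xi_3=\gamma_5 . \tag{5}
$$

For a vector $\psi$ of the eight-dimensional space, we call $a$ its good component ($\eta_3=1$) and $b$ its bad component ($\eta_3=-1$). The unpolarized functions are

$$
f_1=\left\langle\tfrac12(1+\eta_3)\right\rangle,\qquad 2yf^\perp=\langle\eta_1\rangle,\qquad 2f_4=\left\langle\tfrac12(1-\eta_3)\right\rangle . \tag{6}
$$

### 2.2 The Defect

We have $\gamma^0\gamma\cdot k=k^0-k^3\eta_3-k^1\eta_1$. The part of the free massless Dirac equation which does not involve $k^-$ therefore reads $\chi=0$, where

$$
\chi=\frac{xb-ya}{r},\qquad r=\sqrt{x^2+y^2}. \tag{7}
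$$

We define the **defect** $N(x,y)$ as the integral of $|\chi|^2$ over the states composing $\rho$, just as $f_1$ is the integral of $|a|^2$. By eqs. (6),

$$
r^2N=2x^2f_4-2xy^2f^\perp+y^2f_1\ \ge 0 . \tag{8}
$$

The exact EOM equates $\chi$ to a projection of the mass and interaction terms. Hence $\sqrt N$ measures the size of these terms. We call an error of *first order* if it is bounded by a multiple of $\sqrt N$, and of *second order* if it is bounded by a multiple of $N$.

The twist-4 function can be eliminated. Assumption (C) implies

$$
2f_4=f_1+\frac{\partial F}{\partial x},\qquad F(x,y)=\int_{y^2}^\infty dy'^2\,f^\perp(x,y'). \tag{9}
$$

This is the unintegrated form of a relation of Lorcé *et al.* (2015), and we include its proof in Appendix A. It follows that

$$
N=f_1+\frac{1}{r^2}\left(x^2\frac{\partial F}{\partial x}-2xy^2f^\perp\right). \tag{10}
$$

We also show there that $N$ vanishes identically only if the whole free equation, including $k^2=0$, holds for $k^+>0$.

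## 3. Twist-2 Correlator

### 3.1 Exact Range of the Violations

We measure the failure of the T-even relations (2) by

$$
\begin{aligned}
X&=\frac{y}{r^2}\left[(x^2-y^2)g_{1T}-2xg_1\right],\\
Y&=\frac{y}{r^2}\left[2xh_1+(x^2-y^2)h_{1L}^\perp+xy^2h_{1T}^\perp\right],\\
W&=\frac{y^2}{r^2}\left[h_1+xh_{1L}^\perp-\frac{x^2}{2}h_{1T}^\perp\right].
\end{aligned} \tag{11}
$$

Those relations are equivalent to $X=Y=W=0$, as one sees from the identity

$$
xY+2yW=y\,(2h_1+xh_{1L}^\perp). \tag{12}
$$

We also set

$$
Z_\pm=(X\mp Y)^2+y^2\left(f_{1T}^\perp\pm h_1^\perp\right)^2 . \tag{13}
$$

The following result is proved in Appendix B.

**Theorem 1.**

*(a) Under (P) and (C), at each $(x,y)$ there is a number $\nu$ such that*

$$
|W|\le\nu\le N,\qquad
\nu+\frac{Z_+}{8(\nu+W)}+\frac{Z_-}{8(\nu-W)}\le f_1 . \tag{14}
$$

*A fraction with zero denominator is read as $0$ if its numerator vanishes, and as $+\infty$ otherwise.*

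*(b) Under the same assumptions,*

$$
y^2\left|(h_{1L}^\perp)^2+2h_1h_{1T}^\perp\right|\le4f_1N . \tag{15}
$$

*(c) Fix $x$, $y$, $f_1$ and $N$. Consider the correlators which obey (P) and (C) and whose distributions are continuous at $(x,y)$. Require that at this point they have the given $f_1$, a defect at most $N$, and $f_{1T}^\perp=h_1^\perp=0$. The closure of the set of their values $(X,Y,W)$ is exactly the set allowed by (14).*

*(d) Let $y^2<x(1-x)$. There is a constant $L(x,y)$ with the following property. Every T-even triple which obeys (14), with the isolated term $\nu$ replaced by $(1+L^2)\nu$, is produced by a correlator as in (c) which also obeys the spectral condition $(P-k)^2\ge0$, $P^0\ge k^0$.*

By the Cauchy–Schwarz inequality, (14) gives $(\sqrt{Z_+}+\sqrt{Z_-})^2\le16\,\nu(f_1-\nu)$. Now $\sqrt{Z_\pm}$ are the lengths of the sum and of the difference of the plane vectors $(X,yf_{1T}^\perp)$ and $(-Y,yh_1^\perp)$. The triangle inequality then yields the simpler bounds

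$$
X^2+y^2(f_{1T}^\perp)^2\le4f_1N,\qquad
Y^2+y^2(h_1^\perp)^2\le4f_1N,\qquad |W|\le N . \tag{16}
$$

None of the constants in (15) and (16) can be lowered, even if the spectral condition is imposed (see B.5). For $N=0$ we recover eqs. (2).

### 3.2 Consequences for Transversity

On shell, eqs. (2) offer many equivalent expressions for $h_1$. Off shell they differ in accuracy. From (12) and (16) we get a first order estimate,

$$
\left|h_1+\frac x2h_{1L}^\perp\right|\le\frac xy\sqrt{f_1N}+N . \tag{17}
$$

The last inequality (16) gives a second order one:

$$
\left|h_1+xh_{1L}^\perp-\frac{x^2}{2}h_{1T}^\perp\right|\le\left(1+\frac{x^2}{y^2}\right)N . \tag{18}
$$

By eq. (10), the right-hand sides contain only $f_1$ and $f^\perp$.

Up to a factor, $W=0$ is the only linear combination of the T-even relations (2) whose error is of second order. Indeed, part (c) allows $W=Y=0$ with $X^2=4N(f_1-N)$ for $N\le f_1$, and likewise with $X$ and $Y$ interchanged. This absence of a first order correction is reminiscent of the Ademollo–Gatto (1964) theorem.

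The relation $(h_{1L}^\perp)^2=-2h_1h_{1T}^\perp$ was found in specific models (Efremov *et al.*, 2009; Avakian *et al.*, 2010). Aslan *et al.* (2022b) observed that, for free quarks of mass $m$, it is violated only at order $m^2$. They suggested that it may be more robust than the linear quark model relations. Inequality (15) proves that its violation is of second order for every interaction compatible with (P) and (C).

### 3.3 Hadrons of Any Spin

For a hadron of spin $j\ge1/2$ we replace $\boldsymbol\tau/2$ by spin-$j$ matrices $\mathbf T$. Equations (6) to (10) are unchanged. Let $A$ be the good-good block of $\int dk^-\rho$. It contains all twist-2 functions and has trace $f_1$. We define

$$
K=\tfrac12\xi_3+\mathbf n_0\cdot\mathbf T,\qquad
\mathbf n_0=(\sin\theta_0,0,\cos\theta_0),\qquad\tan\frac{\theta_0}{2}=\frac yx . \tag{19}
$$

Here $\mathbf n_0$ is the direction of the light-like momentum with the given $x$ and $y$. The analog of eqs. (2) is $[K,A]=0$. In Appendix C we prove the following extension, with constants which we do not claim to be optimal.

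**Theorem 2.** *Assume (P) and (C), and let $O$ be a hermitian matrix of operator norm at most 1. If $O$ has no matrix elements with $\Delta K=0$, then*

$$
|\mathrm{Tr}(AO)|\le2\sqrt2\,\pi j\sqrt{f_1N}. \tag{20}
$$

*If it also has none with $\Delta K=\pm1$, then*

$$
|\mathrm{Tr}(AO)|\le2\pi^2j^2N . \tag{21}
$$

For the nucleon, $W$ is the only amplitude with $|\Delta K|=2$.

### 3.4 Remarks

A) The scalar spectator model (Jakob *et al.*, 1997) provides a check. Its amplitude is proportional to $(\gamma\cdot k+m)u(P,S)$. With $\mu=m/M$, and up to a common positive factor,

$$
h_1=(x+\mu)^2,\quad h_{1L}^\perp=-2(x+\mu),\quad h_{1T}^\perp=-2,\quad
r^2N=\left(\frac{k^2}{M^2}+x\mu\right)^2+\mu^2y^2 .
$$

Thus $r^2W=\mu^2y^2$. Inequality (18) holds, with equality at $k^2=-xmM$.

B) Assumption (C) cannot be dropped. Take any positive matrix $A(x,\mathbf k_T)$, put the quark on shell and set $b=(y/x)a$. The resulting correlator solves the free equation and has $N=0$, although its twist-2 functions are restricted by positivity alone.

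C) Di Salvo (2008) proposed to obtain transversity from $g_{1T}$. This requires a further assumption. The map $\rho\to\gamma_5\rho\gamma_5$ preserves (P), (C), $N$ and all chiral-even functions, but reverses the chiral-odd ones. On shell, the independence of the two sectors was found by DLM.

D) In QCD the gauge link introduces a further vector (Goeke *et al.*, 2005), and renormalization may spoil positivity (Collins *et al.*, 2022). We therefore make no claim about renormalized QCD distributions or their evolution. Fitted functions which violate (14), with $N$ given by (10), cannot be reproduced by any model obeying (P) and (C).

## 4. Twist-3 Correlator

### 4.1 Interaction Dependent Terms

Goldstein *et al.* (1995) pointed out that positivity constraints on twist-3 functions necessarily involve twist-4 ones. The single combination (8) suffices to bound all of them.

For each twist-3 projection, $\gamma^0\Gamma$ anticommutes with $\eta_3$. The expectation value of $\gamma^0\Gamma$, or of $\gamma^0\Gamma\tau_i$, in a state $\psi$ is therefore

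$$
2\,\mathrm{Re}\,a^\dagger Vb=\frac{2y}{x}\,\mathrm{Re}\,a^\dagger Va+\frac{2r}{x}\,\mathrm{Re}\,a^\dagger V\chi , \tag{22}
$$

with $V$ unitary. After integration, the first term is a combination of twist-2 functions. By the Cauchy–Schwarz inequality, the second is at most $(2r/x)\sqrt{f_1N}$ in modulus. For example, we have

$$
2e=\langle\xi_2\eta_2\rangle,\qquad 2h_L=\langle\xi_1\eta_1\tau_3\rangle,\qquad4g_T=-\langle\xi_3\eta_1\tau_1+\eta_2\tau_2\rangle .
$$

Together with (6), these give

$$
y|xf^\perp-f_1|,\quad|xe|,\quad|xh_L+y^2h_{1L}^\perp|,\quad\left|xg_T-\tfrac12y^2g_{1T}\right|\ \le\ r\sqrt{f_1N}. \tag{23}
$$

With $N$ defined by (8), this argument does not use (C). It holds for any gauge link for which the integrated matrix is positive. When (C) holds, eq. (10) removes the twist-4 function from the bound.

### 4.2 Consequences for $g_2$

In this subsection, functions of $x$ alone are integrated over $\mathbf k_T$, and a superscript $(1)$ denotes the weight $y^2/2$. We assume (P) and (C), that these moments converge, and that the distributions vanish for $x>1$. We define

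$$
D(x)=\int d^2k_T\,r^2N=x^2f_1+2f_1^{(1)}-4xf^{\perp(1)}+2x^2\frac{df^{\perp(1)}}{dx},\qquad
\epsilon(x)=\frac{\sqrt{f_1(x)D(x)}}{x}. \tag{24}
$$

By (23) and the Cauchy–Schwarz inequality, $\tilde g=g_T-g_{1T}^{(1)}/x$ obeys $|\tilde g|\le\epsilon$.

Covariant correlators satisfy $g_T=g_1+dg_{1T}^{(1)}/dx$ (Mulders and Tangerman, 1996). Hence $d(g_{1T}^{(1)}/x)/dx=(\tilde g-g_1)/x$, which integrates to the familiar decomposition

$$
g_T(x)=\int_x^1\frac{dx'}{x'}\,g_1(x')+\tilde g(x)-\int_x^1\frac{dx'}{x'}\,\tilde g(x'). \tag{25}
$$

The error of the Wandzura–Wilczek relation is thus bounded by unpolarized functions:

$$
\left|g_T(x)-\int_x^1\frac{dx'}{x'}\,g_1(x')\right|\le\epsilon(x)+\int_x^1\frac{dx'}{x'}\,\epsilon(x'). \tag{26}
$$

With $g_2=g_T-g_1$, eq. (25) also gives $\int x^2(2g_1+3g_2)\,dx=2\int x^2\tilde g\,dx$. Suppose that the integrals below converge and that $x^2f^{\perp(1)}\to0$ as $x\to0$. Applying the Cauchy–Schwarz inequality and integrating $D$ by parts, we find

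$$
\left[\int_0^1dx\,x^2(2g_1+3g_2)\right]^2\le4\int_0^1dx\,x^2f_1\ \int_0^1dx\left[x^2f_1+2f_1^{(1)}-8xf^{\perp(1)}\right]. \tag{27}
$$

Finally, if $g_1$ and $\epsilon$ are integrable on $(0,1)$, integrating (25) gives the Burkhardt–Cottingham (1970) sum rule, $\int_0^1g_2\,dx=0$. This rule, questioned by Di Salvo (2008), can therefore fail in the present class only through a non-integrable behavior of $g_1$ or $\epsilon$.

## 5. Fragmentation Correlator

The fragmentation correlator without gauge link has the same positivity and transformation properties as (1). We orient axis 3 so that $x=k^+/P^+=1/z>1$. Up to a common normalization, $f_1$ is replaced by the fragmentation function $D_1$. The proofs of the inequalities in sect. 3 and subsect. 4.1 use neither $x<1$ nor time reversal, so they apply here too.

In this case, however, the defect has a positive lower bound. The unobserved state has momentum $k-P$ in the forward cone, so that $k^0-M\ge|\mathbf k|$. If $\theta$ is the polar angle of $\mathbf k$, this means $\tan(\theta/2)\ge y/(x-1)$.

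By eq. (A.4), the ratio $r^2N/D_1$ of each state is a weighted mean of

$$
\left(x\tan\frac\theta2-y\right)^2\ge\frac{y^2}{(x-1)^2}\qquad\text{and}\qquad\left(x\cot\frac\theta2+y\right)^2\ge y^2 .
$$

Integrating over the states, we obtain

$$
N\ \ge\ \frac{z^2\mathbf k_T^2}{z^2\mathbf k_T^2+M^2}\,\min\left\{1,\frac{z^2}{(1-z)^2}\right\}D_1 . \tag{28}
$$

That a free quark cannot fragment is elementary kinematics, and (28) makes it quantitative. For $z\ge1/2$ and $z|\mathbf k_T|\ge M$, the defect is at least $D_1/2$.

## 6. Summary

We have replaced the approximate constraints which follow from the free EOM by inequalities valid for every positive, covariant correlator. They involve one function, the defect, which is determined by $f_1$ and $f^\perp$.

For the nucleon, condition (14) gives the exact range of the three T-even violations. It singles out one linear formula for transversity, eq. (18), whose error is of second order. The quadratic relation among the chiral-odd functions has the same accuracy. The distinction between first and second order errors extends to any spin.

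The defect also bounds the twist-3 corrections and the violation of the Wandzura–Wilczek relation. In fragmentation it is bounded from below. The extension of the twist-2 bounds to light-like gauge links remains open, and by remark B it requires an input other than $N$.

## Appendix A

**A.1. Decomposition into states.** Definitions (5) give

$$
\boldsymbol\Sigma=(\xi_3\eta_1,\ \eta_2,\ \xi_3\eta_3),\qquad\gamma^0=\xi_2\eta_2,\qquad\gamma^1\gamma_5=\xi_1\eta_3,\qquad\gamma^3\gamma_5=-\xi_1\eta_1 . \tag{A.1}
$$

At fixed $x$ and $y$, integrating over $k^-$ amounts to integrating over the direction $\mathbf n=(\sin\theta,0,\cos\theta)$ of $\mathbf k$, with $0<\theta<\pi$. The quark is on shell at the angle $\theta_0$ of eq. (19). We put $\delta=\theta-\theta_0$ and

$$
c=\cos\frac\theta2,\quad s=\sin\frac\theta2,\quad c'=\cos\frac\delta2=\frac{xc+ys}{r},\quad s'=\sin\frac\delta2=\frac{xs-yc}{r}.
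$$

Note that $c$, $s$ and $c'$ are positive. The spinors $|\theta\rangle=(c,s)$ and $|\bar\theta\rangle=(-s,c)$ are the eigenvectors of $\mathbf n\cdot\boldsymbol\eta$, or of $\mathbf n\cdot\boldsymbol\tau$, with eigenvalues $+1$ and $-1$.

We write $\rho$ as its trace, which is a rotation invariant measure, times a matrix density. By (C), this density may be averaged over rotations and reflections without changing $\rho$. It then commutes with the transformations which leave $\mathbf k$ fixed, and in particular with

$$
\hat J=\tfrac12\xi_3\,\mathbf n\cdot\boldsymbol\eta+\mathbf n\cdot\mathbf T . \tag{A.2}
$$

By (P), $\int dk^-\rho$ is therefore a positive superposition of matrices $\psi\psi^\dagger$. Each $\psi$ is an eigenvector of $\hat J$ at some angle $\theta$, with some eigenvalue $J$.

With $U=\exp(-i\delta T_2)$, such an eigenvector has the form

$$
\psi=|\theta\rangle_\eta\,Up+|\bar\theta\rangle_\eta\,Uq,\qquad Kp=Jp,\qquad Kq=(J+\xi_3)q . \tag{A.3}
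$$

The vectors $p$ and $q$ are orthogonal, since they involve different eigenvalues of $K$. We have $a=U(cp-sq)$ and $\chi=U(s'p+c'q)$. The state thus contributes

$$
f_1=c^2|p|^2+s^2|q|^2,\qquad N=s'^2|p|^2+c'^2|q|^2 . \tag{A.4}
$$

Here and below we use the same symbol for a distribution and for the contribution of one state to it.

If $N=0$ for a nonzero state, then $q=0$ and $\delta=0$. Hence $k^0=|\mathbf k|$ and $\mathbf n\cdot\boldsymbol\eta\,\psi=\psi$, which is the free Dirac equation.

**A.2. Proof of eq. (9).** We set $M=1$ and $t=y^2$. By (C), $\mathrm{Tr}(\rho\gamma^0\gamma^i)=k^i\omega$, with $\omega$ rotation invariant. By (6), integration over $k^-$ turns $\omega$ into $2f^\perp$ and $k^3\omega$ into $f_1-2f_4$.

Let $\varphi(x,t)$ be smooth, with compact support in $x,t>0$, and let $\Psi(x,t)=\int_0^t\varphi(x,t')\,dt'$. On a sphere of fixed $k^0$ and $|\mathbf k|$, the component $k^3$ is uniformly distributed. Moreover $x=k^0+k^3$ and $t=\mathbf k^2-(k^3)^2$, so that

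$$
\frac{d\Psi}{dk^3}=\partial_x\Psi-2k^3\varphi .
$$

Since $\Psi$ vanishes at both poles, this expression has zero average on each sphere. Its integral against $\omega$ converges absolutely by (P), because $|\partial_x\Psi|\le\text{const}\cdot y$ and $|\mathbf k||\omega|\le\mathrm{Tr}\rho$. Therefore

$$
\int dx\,dt\,\varphi\,(f_1-2f_4)=\int dx\,dt\,f^\perp\partial_x\Psi=\int dx\,dt\,F\,\partial_x\varphi ,
$$

which is eq. (9).

## Appendix B

Here we prove Theorem 1.

**B.1. The twist-2 matrix.** We introduce

$$
\tau_3'=\tau_3\cos\theta_0+\tau_1\sin\theta_0,\qquad\tau_1'=\tau_1\cos\theta_0-\tau_3\sin\theta_0 ,
$$

where $\cos\theta_0=(x^2-y^2)/r^2$ and $\sin\theta_0=2xy/r^2$. Equations (3), (4) and (A.1) give

$$
4A=f_1-h_-\xi_2\tau_2-\xi_3(G\tau_3'+X\tau_1')-\xi_1(H\tau_1'+Y\tau_3')+yf_{1T}^\perp\tau_2-yh_1^\perp\xi_2 , \tag{B.1}
$$

with

$$
\begin{aligned}
G&=g_1\cos\theta_0+yg_{1T}\sin\theta_0, & X&=yg_{1T}\cos\theta_0-g_1\sin\theta_0,\\
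H&=h_+\cos\theta_0-yh_{1L}^\perp\sin\theta_0,\qquad & Y&=h_+\sin\theta_0+yh_{1L}^\perp\cos\theta_0 .
\end{aligned}
$$

These $X$ and $Y$ coincide with those of eq. (11), and $h_--H=2W$.

The reflection in the plane of axes 1 and 3 is represented by $\mathcal R=-\xi_2\tau_2$. It commutes with $\rho$ and anticommutes with $\hat J$. We denote by $|\pm\pm\rangle$ the eigenvectors of $\xi_3$ and $\tau_3'$, the second factor being $|\theta_0\rangle$ or $|\bar\theta_0\rangle$. The eigenspace $\mathcal R=\sigma=\pm1$ has the basis

$$
e_0^\sigma=\frac{|+-\rangle-\sigma|-+\rangle}{\sqrt2},\qquad e_1^\sigma=\frac{|++\rangle+\sigma|--\rangle}{\sqrt2}.
$$

In this basis $A$ consists of two blocks,

$$
A_\sigma=\begin{pmatrix}\alpha_\sigma&z_\sigma\\ z_\sigma^*&\beta_\sigma\end{pmatrix},\qquad
\begin{aligned}
4\alpha_\sigma&=f_1+G+\sigma(h_-+H),\\
4\beta_\sigma&=f_1-G+\sigma(h_--H),\\
4z_\sigma&=-(X-\sigma Y)+iy(f_{1T}^\perp+\sigma h_1^\perp).
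\end{aligned} \tag{B.2}
$$

We put $\alpha=\alpha_++\alpha_-$ and $\beta=\beta_++\beta_-$. Then

$$
f_1=\alpha+\beta,\qquad W=\beta_+-\beta_-,\qquad Z_\sigma=16|z_\sigma|^2 .
$$

Setting $\nu_\sigma=(\nu+\sigma W)/2$, condition (14) says that there exist $\nu_\pm\ge0$ with

$$
\nu_+-\nu_-=W,\qquad\nu_++\nu_-\le N,\qquad\sum_\sigma\left(\nu_\sigma+\frac{|z_\sigma|^2}{\nu_\sigma}\right)\le f_1 . \tag{B.3}
$$

This property is preserved by positive superpositions, because $|\int z|^2/\int\nu\le\int|z|^2/\nu$. It therefore suffices to prove it for each state, with $A_\sigma$ taken as the diagonal blocks of $aa^\dagger$.

The states with $J=0$ may be chosen as eigenvectors of $\mathcal R$. Those with $J=-1$ are mirror images of those with $J=1$, and have the same blocks and the same defect. Two cases remain.

**B.2. States with $J=0$.** We order the factors as $\eta,\xi,\tau$. In the rest of this appendix $p$ and $q$ are complex numbers. The state is

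$$
\psi=\frac{1+\sigma\mathcal R}{\sqrt2}\Big(p\,|\theta\rangle|+\rangle|\bar\theta\rangle+q\,|\bar\theta\rangle|+\rangle|\theta\rangle\Big).
$$

Its good component is $a=a_0e_0^\sigma+a_1e_1^\sigma$, with

$$
a_0=pcc'-qss',\qquad a_1=-(pcs'+qsc'). \tag{B.4}
$$

Since $c^2+s^2=1$, the Cauchy–Schwarz inequality and (A.4) give

$$
\beta=|a_1|^2\le s'^2|p|^2+c'^2|q|^2=N . \tag{B.5}
$$

Moreover $|z_\sigma|=|a_0a_1|$ and $z_{-\sigma}=0$. Thus (B.3) holds with $\nu_\sigma=|a_1|^2$ and $\nu_{-\sigma}=0$.

**B.3. States with $J=1$.** Now

$$
\psi=\big(p\,|\theta\rangle|+\rangle+q\,|\bar\theta\rangle|-\rangle\big)|\theta\rangle,\qquad
a=\big(pc|+\rangle-qs|-\rangle\big)\big(c'|+\rangle+s'|-\rangle\big).
$$

Hence

$$
\alpha_\sigma=\tfrac12|pcs'+\sigma qsc'|^2,\qquad\beta_\sigma=\tfrac12|pcc'-\sigma qss'|^2,\qquad|z_\sigma|^2=\alpha_\sigma\beta_\sigma .
$$

Expanding the squares, we find

$$
\alpha_+-\alpha_-=-W=2csc's'\,\mathrm{Re}(pq^*), \tag{B.6}
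$$

$$
N-\alpha=|pss'|^2+|qcc'|^2\ge|W| . \tag{B.7}
$$

Note also that $|W|\le\alpha$, by (B.6).

If $\beta\le\alpha+|W|$, we take $\nu_\sigma=\beta_\sigma$. Then (B.3) follows from (B.7). If $\alpha=0$, then $W=z_\sigma=0$, and we take $\nu_\sigma=0$.

Otherwise we take $\nu=\alpha+|W|$, which is at most $N$ by (B.7). In this case $\beta_\sigma=\nu_\sigma+d$, with $d=(\beta-\nu)/2>0$. Equation (B.6) gives $\alpha_\sigma=(\alpha-\sigma W)/2$, whence

$$
\sum_\sigma\frac{\alpha_\sigma}{\nu_\sigma}=\frac{\alpha+|W|}{\alpha}+\frac{\alpha-|W|}{\alpha+2|W|}\le2 .
$$

Therefore

$$
\sum_\sigma\left(\nu_\sigma+\frac{\alpha_\sigma\beta_\sigma}{\nu_\sigma}\right)=\nu+\alpha+d\sum_\sigma\frac{\alpha_\sigma}{\nu_\sigma}\le\nu+\alpha+2d=f_1 .
$$

This proves part (a).

**B.4. The quadratic relation.** Consider the real symmetric matrix

$$
E=\mathrm{Re}\,A_+-\mathrm{Re}\,A_-=\frac12\begin{pmatrix}h_-+H&Y\\Y&h_--H\end{pmatrix}.
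$$

Since $H^2+Y^2=h_+^2+y^2(h_{1L}^\perp)^2$, we have

$$
4\det E=-y^2\left[(h_{1L}^\perp)^2+2h_1h_{1T}^\perp\right]. \tag{B.8}
$$

We claim that $E$ is the difference of two positive semidefinite matrices whose sum $\mathcal M$ obeys $\mathcal M_{11}\le f_1$ and $\mathcal M_{22}\le N$. This property is additive, so we check it for each state.

For $J=0$ it follows from the definition of $E$ and from (B.5). For $J=1$, eq. (B.6) allows us to write

$$
E=\tilde A_--\tilde A_+,\qquad\tilde A_\sigma=\begin{pmatrix}\beta_\sigma&-\mathrm{Re}\,z_\sigma\\-\mathrm{Re}\,z_\sigma&\alpha_\sigma\end{pmatrix}\ge0 .
$$

Here $\mathcal M_{11}=\beta\le f_1$, and $\mathcal M_{22}=\alpha\le N$ by (B.7). The claim follows.

Thus $-\mathcal M\le E\le\mathcal M$, and the eigenvalues of $\mathcal M^{-1/2}E\mathcal M^{-1/2}$ lie in $[-1,1]$. A singular $\mathcal M$ is treated by adding a small multiple of the identity and passing to the limit. We conclude that $|\det E|\le\det\mathcal M\le f_1N$, which proves part (b).

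**B.5. Optimality.** Take real numbers $a_0$ and $a_1\neq0$. In the state of B.2 choose

$$
p=-\frac{a_1c}{s'},\qquad q=-\frac{a_1s}{c'} .
$$

This reproduces $a_1$ and gives $N=a_1^2$. It also reproduces $a_0$, provided that

$$
\frac{a_0}{a_1}=-\frac{\cos\theta+\cos\delta}{\sin\delta}=\sin\theta_0-(1+\cos\theta_0)\cot\delta . \tag{B.9}
$$

As $\delta\ne0$ ranges over $(-\theta_0,\pi-\theta_0)$, the right-hand side takes every real value except $x/y$. The pairs with $a_1=0$ are realized by the on-shell state $\delta=q=0$, which has $N=0$.

Each of these states extends to a correlator. Let $k_*$ be its four-momentum. The matrix $\psi\psi^\dagger$ is invariant under the rotations and reflections which fix $\mathbf k_*$, so rotating it defines a covariant matrix function of the direction of $\mathbf k$. We multiply this function by a Dirac delta which sets $k^0=k_*^0$, and by a smooth non-negative function of $|\mathbf k|$ concentrated near $|\mathbf k_*|$. The result obeys (P) and (C). With a suitable normalization, its $k^-$ integral is continuous at $(x,y)$ and equals $\psi\psi^\dagger$ there.

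Now let real $z_\sigma$ and $\nu_\sigma$ obey (B.3). For each $\sigma$ with $\nu_\sigma>0$ we use the state with

$$
a_1=\sqrt{\nu_\sigma},\qquad a_0=z_\sigma/\sqrt{\nu_\sigma}.
$$

We then add an on-shell state to bring $f_1$ to the prescribed value. The sum has the required $X$, $Y$ and $W$, and its defect is $\nu\le N$. Its matrix $A$ is real, so the T-odd functions vanish. The excluded ratio $x/y$ is reached as a limit, by decreasing $|z_\sigma|$ slightly. Since (14) defines a closed set, this and part (a) prove part (c).

The momentum $P-k_*$ lies inside the forward cone if and only if $y\tan(\theta/2)<1-x$. For $y^2<x(1-x)$ this holds near $\theta_0$. By (B.9), it therefore holds whenever $|a_0|\ge L|a_1|$, for a sufficiently large $L(x,y)$.

For each $\sigma$ we now mix the two states

$$
a_1=\pm\sqrt{\nu_\sigma},\qquad a_0=\left(z_\sigma^2/\nu_\sigma+L^2\nu_\sigma\right)^{1/2},
$$

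with weights $\frac12\left[1\pm z_\sigma/(a_0\sqrt{\nu_\sigma})\right]$. The values of $z_\sigma$, $W$ and the defect are as before, while the contribution to $f_1$ increases by $L^2\nu_\sigma$. Choosing the radial functions narrow enough, we obtain part (d).

Lastly, let $\nu=N$ and $N/f_1\to0$. Part (d) allows $W=Y=0$ with $X^2=4N[f_1-(1+L^2)N]$, and similarly for $Y$. It also allows $X=Y=0$ with $W=N$. In this last case, giving the on-shell state $\sigma=+1$, we have $\det E=N(f_1-N)$. Hence the constants in (15) and (16) are optimal.

## Appendix C

Here we prove Theorem 2. By additivity and the Cauchy–Schwarz inequality, it suffices to consider one state (A.3). We put $u=c|p|$ and $v=s|q|$. Equation (A.4) gives

$$
u+v\le\sqrt{2f_1},\qquad|s'|u+c'v\le\sqrt N . \tag{C.1}
$$

Let $O(\delta)=U^\dagger OU$, regarded as a function of $\delta$ at fixed $p$ and $q$. Since $\|T_2\|=j$, its first and second derivatives have norms at most $2j$ and $4j^2$. We have to bound

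$$
a^\dagger Oa=c^2\,p^\dagger O(\delta)p+s^2\,q^\dagger O(\delta)q-2cs\,\mathrm{Re}\,p^\dagger O(\delta)q . \tag{C.2}
$$

At $\delta=0$, the vector $Up$ has $K=J$, while $Uq$ has components with $K=J\pm1$. At $\delta=\pm\pi$, the matrix $U$ reverses $\mathbf n_0\cdot\mathbf T$. Then $Uq$ has $K=-J$, while $Up$ has components with $K=-J\pm1$. We shall also use

$$
|\delta|\le\pi|s'|,\qquad\pi-|\delta|\le\pi c' .
$$

Suppose that $O$ has no elements with $\Delta K=0$. Then $p^\dagger O(\delta)p$ vanishes at $\delta=0$, and $q^\dagger O(\delta)q$ vanishes at $\delta=\pm\pi$. The first two terms of (C.2) are bounded by $2\pi j|s'|u^2$ and $2\pi jc'v^2$. The third is bounded by $2uv\le2\pi j(|s'|+c')uv$. Hence

$$
|a^\dagger Oa|\le2\pi j\,(|s'|u+c'v)(u+v),
$$

and (C.1) gives (20).

Suppose that $O$ also has no elements with $\Delta K=\pm1$. Since $T_2$ changes $K$ by one unit, the zeros just found are double. Moreover $p^\dagger O(\delta)q$ vanishes both at $0$ and at $\pm\pi$. Taylor's formula and the error bound for linear interpolation yield

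$$
\begin{aligned}
|p^\dagger O(\delta)p|&\le2j^2\delta^2|p|^2,\\
|q^\dagger O(\delta)q|&\le2j^2(\pi-|\delta|)^2|q|^2,\\
|p^\dagger O(\delta)q|&\le2j^2|\delta|(\pi-|\delta|)\,|p||q| .
\end{aligned}
$$

Therefore $|a^\dagger Oa|\le2\pi^2j^2(|s'|u+c'v)^2$, and (C.1) gives (21).

## References

Accardi, A., A. Bacchetta, W. Melnitchouk and M. Schlegel, 2009, arXiv:0907.2942

Ademollo, M., and R. Gatto, 1964, *Phys. Rev. Lett.* **13**, 264

Aslan, F., S. Bastami and P. Schweitzer, 2022a, arXiv:2206.07273

Aslan, F., S. Bastami, A. Mahabir, A. Tandogan and P. Schweitzer, 2022b, arXiv:2209.02355

Aslan, F., A. Tandogan and P. Schweitzer, 2026, arXiv:2605.12373

Avakian, H., A. V. Efremov, P. Schweitzer and F. Yuan, 2010, arXiv:1001.5467

Bacchetta, A., M. Boglione, A. Henneman and P. J. Mulders, 2000, *Phys. Rev. Lett.* **85**, 712

Bastami, S., *et al.*, 2019, *JHEP* **06**, 007, arXiv:1807.10606

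Bastami, S., A. V. Efremov, P. Schweitzer, O. V. Teryaev and P. Zavada, 2021, *Phys. Rev. D* **103**, 014024, arXiv:2011.06203

Burkhardt, H., and W. N. Cottingham, 1970, *Ann. Phys.* **56**, 453

Collins, J., T. C. Rogers and N. Sato, 2022, *Phys. Rev. D* **105**, 076010

D'Alesio, U., E. Leader and F. Murgia, 2010, *Phys. Rev. D* **81**, 036010, arXiv:0909.5650

Di Salvo, E., 2008, *Deep Inelastic Processes and the Equations of Motion*, arXiv:0804.3545

Efremov, A. V., P. Schweitzer, O. V. Teryaev and P. Zavada, 2009, *Phys. Rev. D* **80**, 014021

Ellis, R. K., W. Furmanski and R. Petronzio, 1983, *Nucl. Phys. B* **212**, 29

Goeke, K., A. Metz and M. Schlegel, 2005, *Phys. Lett. B* **618**, 90

Goldstein, G. R., R. L. Jaffe and X. Ji, 1995, *Phys. Rev. D* **52**, 5006, hep-ph/9501297

Jakob, R., P. J. Mulders and J. Rodrigues, 1997, *Nucl. Phys. A* **626**, 937

Lorcé, C., and B. Pasquini, 2011, arXiv:1104.5651

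Lorcé, C., B. Pasquini and P. Schweitzer, 2015, *JHEP* **01**, 103, arXiv:1411.2550

Mulders, P. J., and R. D. Tangerman, 1996, *Nucl. Phys. B* **461**, 197

Politzer, H. D., 1980, *Nucl. Phys. B* **172**, 349

Portela, G., and A. Vladimirov, 2026, arXiv:2607.01866

Wandzura, S., and F. Wilczek, 1977, *Phys. Lett. B* **72**, 195
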